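\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tn}[1]{\left\lVert#1\right\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Small Competitive Ratios for\\ Stochastic Online Metric Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Stochastic online metric matching asks for a cheap online assignment
of $n$ i.i.d.\ requests to $n$ given servers. We determine the
asymptotic competitive ratio of Fair-Bias to within about ten percent
when requests are uniform over the servers: it lies between $1.747$
and $1.924$. For every $n$ the ratio is below $2.55$. Fan and
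Kang~\cite{FK} proved an upper bound of $700$, which Bansal et
al.~\cite{BGJ} lowered to $11$. For arbitrary request distributions,
we improve the best ratio from $45$ to $7$ when the distribution is
unknown and from $11$ to $4$ when it is known. We also raise the lower
bound for all algorithms from $e/2$ to $8/5$. Finally, if requests are
sampled without replacement from an unknown population of any size
$N\geq n$, we show that the optimal ratio is $2\ln\frac{N}{N-n+1}$ up
to an additive constant. This covers the whole range from random order
to i.i.d.\ arrivals. Our upper bounds attach weights to sample points
and move the weights along optimal couplings, without any partition
of the metric space.
\end{abstract}

\section{Introduction}

An instance of online metric matching has $n$ servers, with labels in
$[n]$ and known locations $s_1,\ldots,s_n$ in a metric space $(X,d)$.
Locations may coincide. Requests $x_1,\ldots,x_n$ are revealed in
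order, and each must receive a free server before the next is seen.
The algorithm pays the sum $\ALG$ of the matched distances. We compare
it with the cost $\OPT$ of a cheapest perfect matching between the
requests and the servers.

We mainly consider independent requests with a common Borel law $D$.
The model is called \emph{known i.i.d.} if the algorithm is told $D$,
and \emph{unknown i.i.d.} if it sees nothing but the requests. The
algorithm is $\alpha$-competitive if $\E[\ALG]\leq\alpha\,\E[\OPT]$
whenever $\E[\OPT]$ is finite. A central special case is $D=\nu$, where
$\nu=\frac1n\sum_i\delta_{s_i}$ is the \emph{server distribution}.

\subsection{Previous Work}

When an adversarial set of requests arrives in random order, the
optimal ratio is $2\ln n+O(1)$, by a result of
Raghvendra~\cite{Rag16}. Gupta, Guruganesh, Peng, and Wajc~\cite{GGPW}
showed that known i.i.d.\ arrivals are easier. Their algorithm,
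Fair-Bias, is $O((\log\log\log n)^2)$-competitive, and they asked for a
constant ratio. Harada~\cite{Harada} extended their bound to unknown
distributions.

Three concurrent papers answered the question. Fan and Kang~\cite{FK}
proved that Fair-Bias is $700$-competitive under $\nu$. For unknown
distributions they deduced ratios of $4201$ on finite spaces and $8403$
on arbitrary spaces. Fakcharoenphol, Manurangsi, and
Vajanopath~\cite{FMV} also proved a constant bound. They introduced
Empirical-Fair-Bias, which turns a ratio $\alpha$ for Fair-Bias under
$\nu$ into a ratio $4\alpha+1$ for unknown distributions.

The best previous constants are those of Bansal, Gollapudi, Jabbarzade,
Panigrahi, Purohit, and Roghani~\cite{BGJ}. On finite spaces they
obtained $11$ for known distributions, $11$ for Fair-Bias under $\nu$,
and $45$ for unknown distributions. They also proved a lower bound of
$e/2$ for all algorithms and asked for the optimal constant. They
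report finding smaller constants by more involved arguments, but do not
state them.

\subsection{Our Results}

Our first two theorems improve the two main theorems of Fan and Kang,
as well as the corresponding bounds of Bansal et al.

\begin{theorem}\label{thm:unknown}
On every metric space, Empirical-Fair-Bias is $7$-competitive for
unknown i.i.d.\ arrivals.
\end{theorem}

Let $\alpha_n$ be the competitive ratio of Fair-Bias under $\nu$, taken
over all metric spaces and all placements of $n$ servers.

\begin{theorem}\label{thm:canonical}
For every $n$ we have $\alpha_n<2.55$. Moreover,
\[
    1.747<\limsup_{n\to\infty}\alpha_n<1.924.
\]
\end{theorem}

Two equally loaded locations give the limiting ratio $\pi/2$, which is
thus the natural guess for the worst case. The lower bound disproves
this guess.

Fair-Bias can be run with any known $D$ in place of $\nu$, as
in~\cite[Algorithm~1]{FMV}. We analyze this version directly, which
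avoids the loss in the reduction to $\nu$.

\begin{theorem}\label{thm:known}
On every metric space, Fair-Bias is $4$-competitive for known i.i.d.\
arrivals. No online algorithm is $8/5$-competitive in this model on all
finite metric spaces.
\end{theorem}

Theorem~\ref{thm:unknown} does not need full independence. Suppose that
an adversary fixes a multiset of $N\geq n$ points, and that the requests
are the first $n$ of them in a uniformly random order. The algorithm
knows $N$ but not the points. Let $\rho(n,N)$ be the optimal competitive
ratio on general metrics. The case $N=n$ is the random order model, and
$N\to\infty$ corresponds to unknown i.i.d.\ arrivals.

\begin{theorem}\label{thm:population}
For all $N\geq n\geq1$,
\[
    2\ln\frac{N}{N-n+1}-3\;\leq\;\rho(n,N)\;\leq\;2\ln\frac{N}{N-n+1}+18.
\]
\end{theorem}

A constant ratio is therefore possible exactly when $N-n=\Omega(n)$.
We do not determine the exact constants in
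Theorems~\ref{thm:unknown}--\ref{thm:known}. In particular, the optimal
ratio for known i.i.d.\ arrivals remains open within $[8/5,4]$.

\subsection{Technical Overview}

The algorithms pay for transporting samples of every size $k\leq n$,
whereas $\OPT$ pays only for a sample of size $n$. We compare the two
by gradually turning $n$ points of unit weight into $k$ heavy points.

\paragraph{Merging sample points.}
Couple a weighted sample optimally with its underlying law. One end of
the coupling is a fresh independent point. The other end is a sample
point chosen in proportion to its weight. We can thus merge the weight
of one point into another at a controlled cost, and the result is again
a weighted i.i.d.\ sample. The closest earlier statement is the
average-cost lemma of Bansal et al.~\cite[Lemma~8]{BGJ}, which
duplicates one point at a time. We move arbitrary weights and reduce
the number of points. Merging alone gives the bound $2.55$.

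\paragraph{Choosing the merges.}
For the bound $1.924$, we let the numbers of points of each weight be
Poisson variables whose means follow a coagulation equation. For large
$n$, the transport cost then grows no faster than the Euclidean norm of
the weights. We use two explicit solutions. One always merges a point
of smallest weight. The other keeps the weights geometric, and we
retain its $k$ heaviest points. Geometric weights and the selection of
the heaviest points were also used in~\cite[Section~3]{BGJ}.

\paragraph{Arbitrary request distributions.}
When $D\neq\nu$, a weight can still travel between a request and a
uniform server along an edge of the offline matching. We add two
auxiliary request samples with opposite signs and pass each heavy
weight back and forth between them until it is used up.

\paragraph{Roadmap.}
Theorem~\ref{thm:canonical} is proved in Section~\ref{sec:fair-bias},
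Theorems~\ref{thm:unknown} and~\ref{thm:known} in
Section~\ref{sec:general}, and Theorem~\ref{thm:population} in
Section~\ref{sec:population}.

\section{The competitive ratio of Fair-Bias}\label{sec:fair-bias}

Throughout this section $D=\nu$. We assume that the servers do not all
coincide, since otherwise every cost is zero.

\subsection{The cost of a weighted sample}

For a signed measure $\mu$ of total mass zero, let
$\tn{\mu}=\sup_\varphi\int\varphi\,d\mu$, where $\varphi$ ranges over
the $1$-Lipschitz functions. By Kantorovich duality, the optimal
transport cost between probability measures is
$W_1(\mu,\eta)=\tn{\mu-\eta}$. For a set $F$ of labels, write
$\nu_F=|F|^{-1}\sum_{i\in F}\delta_{s_i}$.

With free set $F$, Fair-Bias takes an optimal coupling of a request
from $D$ with a uniform label in $F$. It draws the label from this
coupling, conditioned on the actual request. The label removed is
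uniform in $F$, so the free set $F_k$ of size $k$ is a uniform
$k$-subset~\cite[Lemma~2.2]{GGPW}. For any $D$, this gives
\begin{equation}\label{eq:cost}
    \E[\ALG]=\sum_{k=1}^n\E[W_1(\nu_{F_k},D)].
\end{equation}

Let $y_1,y_2,\ldots$ be independent with law $\nu$. For a finite list
$c$ of nonnegative weights, with sum $|c|$, define
\[
    \Phi(c)=\E\Bigl\lVert\sum_jc_j(\delta_{y_j}-\nu)\Bigr\rVert.
\]
We write $a^{(k)}$ for $k$ copies of $a$ and use commas to concatenate
lists. Put $f_k=\Phi(1^{(k)})/k$, so that $\E[\OPT]=nf_n>0$.

The function $\Phi$ is symmetric, convex, and positively homogeneous.
By Jensen's inequality, deleting an entry cannot increase it. Let
$T_k(c)$ be the sum of the $k$ largest entries of $c$, padding with
zeros if necessary. Deleting the other entries and averaging over the
permutations of these $k$ gives
\begin{equation}\label{eq:top}
    \Phi(c)\geq T_k(c)f_k.
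\end{equation}
In particular, $f_k$ is nonincreasing and $kf_k$ is nondecreasing.

\begin{lemma}\label{lem:reduction}
$\E[\ALG]\leq n\int_0^{\ln2}f_{\lceil\lambda n\rceil}\,d\lambda$.
\end{lemma}

\begin{proof}
Following Fan and Kang~\cite{FK}, let $J_1,\ldots,J_n$ be independent
indicators of mean $t$, and put
$H(t)=\E\tn{\sum_iJ_i(\delta_{s_i}-\nu)}$. Condition on $\sum_iJ_i$ and
use $\binom nk\int_0^1t^{k-1}(1-t)^{n-k}dt=1/k$. Then~\eqref{eq:cost}
becomes their identity $\E[\ALG]=\int_0^1H(t)\,dt/t$. Complementing the
sample shows that $H(t)=H(1-t)$, and hence
\begin{equation}\label{eq:integral}
    \E[\ALG]=\int_0^{1/2}\frac{H(t)}{t(1-t)}\,dt
    =\int_0^{\ln2}\frac{H(t)}{t}\,d\lambda,
    \qquad t=1-e^{-\lambda}.
\end{equation}
Give the labels independent Poisson counts $Z_i$ of mean $\lambda$,
with total $K_\lambda$, and take $J_i=\mathbf 1\{Z_i>0\}$. Since
$\E[Z_i\mid J_1,\ldots,J_n]=\lambda J_i/t$, Jensen's inequality gives
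\[
    \frac{\lambda}{t}H(t)\leq\E[\Phi(1^{(K_\lambda)})]
    =n\lambda\,\E[f_{K_\lambda+1}].
\]
We have
$n\int_0^{\ln2}\Pr(K_\lambda=k-1)\,d\lambda=\Pr(K_{\ln2}\geq k)$, so
$\E[\ALG]\leq\E\bigl[\sum_{k=1}^{K_{\ln2}}f_k\bigr]$. The function
$v\mapsto\int_0^vf_{\lceil w\rceil}\,dw$ is concave and
$\E[K_{\ln2}]=n\ln2$. A second use of Jensen's inequality finishes the
proof.
\end{proof}

\subsection{Merging two weights}

Write $c+u\mathbf e_j$ for the list obtained by adding $u$ to the $j$th
entry of $c$.

\begin{lemma}\label{lem:merge}
For all lists $b,c$ with $|c|>0$ and every $u>0$,
\[
    \sum_j\frac{c_j}{|c|}\,\Phi(b,c+u\mathbf e_j)
    \leq\Phi(b,c,u)+\frac{u}{|c|}\,\Phi(c).
\]
\end{lemma}

\begin{proof}
Condition on the points carrying $b$ and $c$. Let $\mu$ be their
centered weighted sum, and let $y_j$ be the point carrying $c_j$. Draw
a pair $(I,y)$ from an optimal coupling in which $I=j$ with probability
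$c_j/|c|$, the point $y$ has law $\nu$, and the cost is $d(y_I,y)$.
Averaging over the conditioning, $\E[d(y_I,y)]=\Phi(c)/|c|$. Also,
\[
    \tn{\mu+u(\delta_{y_I}-\nu)}
    \leq\tn{\mu+u(\delta_y-\nu)}+u\,d(y_I,y).
\]
Neither marginal of the coupling depends on the conditioned points.
Thus $I$ is independent of them, and so is $y$, although the pair need
not be. The two norms therefore have expectations
$\sum_jc_j\Phi(b,c+u\mathbf e_j)/|c|$ and $\Phi(b,c,u)$.
\end{proof}

\begin{lemma}\label{lem:all-n}
For $1\leq k\leq n$, the ratio $v=f_k/f_n$ satisfies $v\leq n/k$ and
$v(v-1)\leq2n/k$.
\end{lemma}

\begin{proof}
The first bound follows from~\eqref{eq:top}. For the second,
Lemma~\ref{lem:merge} with $c=1^{(n)}$ reads
\[
    \Phi(b,1^{(n-1)},u+1)\leq\Phi(b,1^{(n)},u)+uf_n.
\]
Fix an integer $L\geq1$ and start with $n-1+kL$ unit weights. Applying
this inequality with $u=1,\ldots,L-1$ replaces $L$ of them by one weight
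$L$. After doing so $k$ times, we obtain
\[
    kLf_k\leq\Phi(L^{(k)},1^{(n-1)})
    \leq(n-1+kL)f_{n-1+kL}+k\binom L2f_n.
\]
As $f_{n-1+kL}\leq f_n$, it follows that
$1\leq v\leq w:=\frac{n}{kL}+\frac{L+1}{2}$. Choose $L$ with
$L(L-1)\leq2n/k\leq L(L+1)$. Then $L\leq w\leq L+1$, and
$w(w-1)-2n/k=(w-L)(w-L-1)\leq0$.
\end{proof}

\subsection{A differential equation for the weights}

Consider power series $P_\tau(z)=\sum_{j\geq1}\pi_j(\tau)z^j$ and
$A_\tau(z)=\sum_{u\geq1}a_u(\tau)z^u$ with nonnegative coefficients.
We require them to be analytic near the closed unit disc and piecewise
smooth in $\tau$, with $P_\tau$ continuous in $\tau$. Call $P_\tau$
\emph{reachable} if $P_0(z)=z$ and
\begin{equation}\label{eq:flow}
    \partial_\tau P=\bigl(A(z)-A(1)\bigr)\bigl(zP'(z)-1\bigr)-A(1).
\end{equation}
With $\pi_j=0$ for $j\leq0$, this equation says that
\begin{equation}\label{eq:coefficients}
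    \dot\pi_j=\sum_ua_u\bigl((j-u)\pi_{j-u}-j\pi_j-\mathbf 1\{j=u\}\bigr).
\end{equation}
Here $\pi_j$ is the density of points of weight $j$, and $a_u$ is the
rate at which points of weight $u$ are merged into others. Put
$\sigma^2=\sum_jj^2\pi_j$. Evaluating~\eqref{eq:flow} and its first two
derivatives at $z=1$ gives
\begin{equation}\label{eq:moments}
    \partial_\tau P(1)=-A(1),\qquad
    \sum_jj\pi_j=1,\qquad
    \partial_\tau\ln\sigma=A'(1).
\end{equation}

Let $C$ be a random list in which the numbers of entries equal to $j$
are independent Poisson variables of means $n\pi_j$. Define
\[
    \Psi(c)=\Phi(c)\,\mathbf 1\{|c|=n\},\qquad Q(\tau)=\E[\Psi(C)].
\]

\begin{proposition}\label{prop:monotone}
The function $Q$ is nonincreasing along~\eqref{eq:flow}.
\end{proposition}

\begin{proof}
The function $Q$ is $e^{-nP(1)}$ times a polynomial in
$\pi_1,\ldots,\pi_n$. Differentiating it and using
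\eqref{eq:coefficients} and~\eqref{eq:moments}, we get
\begin{align*}
    \dot Q&=nA(1)Q+n\sum_j\dot\pi_j\,\E[\Psi(C,j)]\\
    &=\sum_ua_u\Bigl(nQ+n\sum_jj\pi_j\,\E[\Psi(C,j+u)-\Psi(C,j)]
        -n\,\E[\Psi(C,u)]\Bigr).
\end{align*}
A Poisson variable $Z$ satisfies $\E[Zg(Z)]=\E[Z]\,\E[g(Z+1)]$. Applied
to the number of entries equal to $j$, this gives, for every $u\geq0$,
\[
    n\sum_jj\pi_j\,\E[\Psi(C,j+u)]
    =\E\Bigl[\sum_iC_i\Psi(C+u\mathbf e_i)\Bigr].
\]
For $u=0$ the right side is $nQ$. The coefficient of $a_u$ in $\dot Q$
is therefore
\[
    \E\Bigl[\mathbf 1\{|C|=n-u\}
    \Bigl(\sum_iC_i\Phi(C+u\mathbf e_i)-n\Phi(C,u)\Bigr)\Bigr].
\]
By Lemma~\ref{lem:merge}, the inner sum is at most
$(n-u)\Phi(C,u)+u\Phi(C)\leq n\Phi(C,u)$. This also holds when $C$ is
empty. Hence $\dot Q\leq0$.
\end{proof}

For $0<\lambda\leq1$, define
$U(\lambda)=\limsup_{n\to\infty}\sup f_{\lceil\lambda n\rceil}/f_n$,
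where the supremum is over all instances with $n$ servers.

\begin{lemma}\label{lem:limit}
If $P$ is reachable and $\gcd\{j:\pi_j>0\}=1$, then
\[
    U(\lambda)\leq\frac{\sigma}{\theta},\qquad\text{where}\qquad
    \theta=\sum_{i\geq0}\min\Bigl\{\lambda,\sum_{j>i}\pi_j\Bigr\}.
\]
\end{lemma}

\begin{proof}
Put $k=\lceil\lambda n\rceil$ and fix $0<\epsilon<\theta$. We have
$T_k(C)=\sum_{i\geq0}\min\{k,Z_i\}$, where $Z_i$ counts the entries of
$C$ exceeding $i$. Each $Z_i$ is Poisson with mean $n\sum_{j>i}\pi_j$.
Chernoff bounds for finitely many of these counts show that
$T_k(C)\geq(\theta-\epsilon)n$ except with probability $e^{-\Omega(n)}$.

The total $|C|$ is a sum of $n$ i.i.d.\ compound Poisson variables with
mean one, variance $\sigma^2$, and span one. By the local central limit
theorem, $\Pr(|C|=n)\sim(2\pi n\sigma^2)^{-1/2}$. The same statement at
$\tau=0$ has $\sigma=1$. Now~\eqref{eq:top} and
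Proposition~\ref{prop:monotone} give
\[
    (\theta-\epsilon)nf_k\,\frac{1-o(1)}{\sigma\sqrt{2\pi n}}
    \leq Q(\tau)\leq Q(0)=nf_n\,\frac{1+o(1)}{\sqrt{2\pi n}}.
\]
The error terms do not depend on the instance. Let $n\to\infty$ and
then $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:profile}
Let $\lambda_1=1-\ln2$ and $\lambda_2=1-\frac12\ln5$. Then
\[
    U(\lambda)\leq
    \begin{cases}
        e^{1-\lambda},&\lambda_1\leq\lambda\leq1,\\
        \frac12e^{2-2\lambda},&\lambda_2\leq\lambda\leq\lambda_1,\\
        \frac e2\sqrt{\coth(e\lambda/2)},&0<\lambda\leq\lambda_2.
    \end{cases}
\]
\end{lemma}

\begin{proof}
\emph{Smallest weights first.}
For $A(z)=z^u$, the solution of~\eqref{eq:flow} at time $\tau$ after a
state $\widetilde P$ is
\[
    \widetilde P\Bigl(z\bigl(e^{u\tau}-(e^{u\tau}-1)z^u\bigr)^{-1/u}\Bigr)
    +\frac1u\ln\bigl(1-(1-e^{-u\tau})z^u\bigr),
\]
which is analytic near the closed unit disc. By~\eqref{eq:coefficients}
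and induction on $j$, all coefficients stay nonnegative as long as
$\pi_u$ does. By~\eqref{eq:moments}, $P(1)$ drops by $\tau$ and $\sigma$
is multiplied by $e^{u\tau}$.

Start with $u=1$. Then $\pi_1=2e^{-\tau}-1$, so we may continue until
$\tau=\ln2$. At that time $\pi_j=(1-1/j)2^{-j}$, $P(1)=\lambda_1$, and
$\sigma=2$. Now switch to $u=2$ and restart the clock. Then
$\pi_2=\frac58e^{-2\tau}-\frac12$, so we may continue until
$e^{2\tau}=5/4$, when $P(1)=\lambda_2$. The gcd condition holds
throughout, because $\pi_1>0$ or $\pi_3,\pi_4>0$. Taking
$\lambda=P(1)$ in Lemma~\ref{lem:limit} gives $\theta=1$ and the first
two bounds.

\emph{Geometric weights.}
Let $m=1+\tau$ and take
\[
    P(z)=\frac{z}{m(m-(m-1)z)},\qquad
    A(z)=\frac{(2m-1)z}{m^2(m^2-(m-1)^2z)}.
\]
Both series have nonnegative coefficients, and $A(1)=m^{-2}$. With
$w=1-1/z$, we have $P=\frac1m+\frac{w}{1-mw}$ and
\[
    \partial_\tau P=\frac{w^2}{(1-mw)^2}-\frac1{m^2},\quad
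    zP'-1=\frac{w(2m-1-m^2w)}{(1-mw)^2},\quad
    A-A(1)=\frac{w}{2m-1-m^2w}.
\]
So~\eqref{eq:flow} holds. Writing $q=1-1/m$, we find
$\sum_{j>i}\pi_j=(1-q)q^i$ and $\sigma^2=(1+q)/(1-q)$. It follows that
$\theta=i\lambda+q^i$ for some integer $i\geq0$. Choose
$q=e^{-e\lambda}$. Then $\sigma^2=\coth(e\lambda/2)$ and
$\theta\geq\min_{v\geq0}(v/e+e^{-v})=2/e$, which gives the third bound.
\end{proof}

\subsection{The competitive ratio}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
\emph{The bound for every $n$.}
By Lemma~\ref{lem:reduction}, the ratio is at most
$\int_0^{\ln2}(f_{\lceil\lambda n\rceil}/f_n)\,d\lambda$. By
Lemma~\ref{lem:all-n}, the integrand can exceed $v$ only if
$\lambda\leq1/v$ and, for $v>1$, only if $\lambda\leq2/(v(v-1))$.
Integrating over the level $v$,
\[
    \alpha_n\leq\int_0^3\min\{\ln2,1/v\}\,dv
    +\int_3^\infty\frac{2\,dv}{v(v-1)}
    =1+\ln(3\ln2)+2\ln\tfrac32<2.55.
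\]

\emph{The asymptotic upper bound.}
Lemma~\ref{lem:all-n} also bounds the integrand by the integrable
function $1+\sqrt{2/\lambda}$. The reverse Fatou lemma and
Lemma~\ref{lem:profile} give
\[
    \limsup_{n\to\infty}\alpha_n\leq\int_0^{\ln2}U(\lambda)\,d\lambda
    \leq\Bigl(2-\frac e2\Bigr)+\frac14+\int_0^{v_0}\sqrt{\coth v}\,dv,
\]
where $v_0=e\lambda_2/2<0.26542$. Since $\coth v\leq(1+v^2/3)/v$, the
last integral is at most $2\sqrt{v_0}\,(1+v_0^2/30)<1.0329$. The total
is below $1.924$.

\emph{The lower bound.}
Take the shortest path metric of a complete bipartite graph with sides
$V_1,V_2$. For a signed measure $\mu$ of mass zero, let
$\ell_i(\mu)=\sum_{x\in V_i}|\mu(x)|$. We claim that
\begin{equation}\label{eq:bipartite}
    \tn{\mu}=\max\{\ell_1(\mu),\ell_2(\mu)\}.
\end{equation}
Testing against the sign of $\mu$ on one side and zero on the other
shows that $\tn{\mu}\geq\ell_i(\mu)$. Conversely, let $\varphi$ be
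$1$-Lipschitz, with extreme values $p_i\pm h_i$ on $V_i$. Then
$|p_1-p_2|+h_1+h_2\leq1$, and
$\int\varphi\,d\mu\leq|p_1-p_2|\,|\mu(V_1)|+h_1\ell_1(\mu)+h_2\ell_2(\mu)$.
Since $|\mu(V_1)|\leq\ell_1(\mu)$, the claim follows.

Let $V_2$ have $b$ vertices with $b^2$ servers each. Let $V_1$ have
$a=\lfloor eb^2/\sqrt{2\pi}\rfloor$ vertices with one server each. We let
$b\to\infty$, so that $n\sim b^3$, and put
$\kappa=b^2\sqrt{2/\pi}\sim2a/e$.

First let $\mu$ be the requests minus the servers. The Poisson limit on
$V_1$ gives $\E[\ell_1(\mu)]\sim2a/e$, and the central limit theorem on
$V_2$ gives $\E[\ell_2(\mu)]\sim\kappa$. Changing one request changes
$\ell_i(\mu)$ by at most two. By the Efron--Stein inequality, both
variances are $O(n)=o(\kappa^2)$. Hence $\E[\OPT]\sim\kappa$
by~\eqref{eq:bipartite}.

Next let $\mu=\sum_iJ_i(\delta_{s_i}-\nu)$ be the measure defining
$H(t)$, with $0<t<1$ fixed. Replacing it by $\sum_i(J_i-t)\delta_{s_i}$
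changes each $\E[\ell_i(\mu)]$ by at most
$\E|\sum_iJ_i-nt|=O(\sqrt n)$. Therefore
$\E[\ell_1(\mu)]\sim2t(1-t)a\sim e\,t(1-t)\kappa$ and
$\E[\ell_2(\mu)]\sim\sqrt{t(1-t)}\,\kappa$. By~\eqref{eq:integral},
\eqref{eq:bipartite}, and Fatou's lemma,
\[
    \liminf_{b\to\infty}\frac{\E[\ALG]}{\E[\OPT]}
    \geq\int_0^{1/2}\max\Bigl\{e,\frac1{\sqrt{t(1-t)}}\Bigr\}dt
    =\arcsin\frac2e+\sqrt{\frac{e^2}4-1}>1.747.\qedhere
\]
\end{proof}

\section{Arbitrary request distributions}\label{sec:general}

The map $x\mapsto(d(x,s_i))_{i\in[n]}$ into $\ell_\infty^n$ preserves
every distance to a server, and the algorithms use no other distances.
We may therefore assume that $X=\ell_\infty^n$, where optimal couplings
exist and can be chosen measurably. Put $\omega=\E[\OPT]/n$ and
\[
    \widehat D_t=\frac1t\sum_{i\leq t}\delta_{x_i},\qquad
    \widehat\nu_k=\frac1k\sum_{j\leq k}\delta_{y_j},
\]
where the $y_j$ are i.i.d.\ from $\nu$ and independent of the requests.
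A sample with replacement can be coupled with $F_k$ so that
$\E[\widehat\nu_k\mid F_k]=\nu_{F_k}$; see~\cite[Section~2.1]{FK}. For
every fixed $\eta$, this yields the comparison of
Hoeffding~\cite{Hoe63},
\begin{equation}\label{eq:hoeffding}
    \E[W_1(\eta,\nu_{F_k})]\leq\E[W_1(\eta,\widehat\nu_k)].
\end{equation}
We also need a rounding estimate. For $0<\tau\leq1$, choose an integer
$L\geq1$ with $L(L-1)\leq1/\tau\leq L(L+1)$. Then
$|L-1/(L\tau)|\leq1$, so
\begin{equation}\label{eq:round}
    L+\frac1{L\tau}\leq\sqrt{1+\frac4\tau}
    \leq\frac2{\sqrt\tau}+\frac{\sqrt\tau}4.
\end{equation}

\subsection{Moving a weight along the offline matching}

Suppose that the requests are the first $n$ terms of a longer
exchangeable sequence $x_1,x_2,\ldots$. A \emph{configuration} consists
of real \emph{request weights} $c_i$ and real \emph{server weights}
$c'_j$, with total sum zero. Its \emph{value} is
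\[
    \E\Bigl\lVert\sum_ic_i\delta_{x_i}+\sum_jc'_j\delta_{y_j}\Bigr\rVert.
\]
The value is convex in the weights and symmetric within each of the two
lists.

\begin{lemma}\label{lem:move}
Suppose that a configuration contains $n$ request weights equal to $p$
and a server weight $u$. Deleting this server weight and replacing one
of these request weights by $p+u$ changes the value by at most
$|u|\omega$ in absolute value.
\end{lemma}

\begin{proof}
Condition on all points except the one carrying $u$. Match the $n$
request points of weight $p$ optimally to the servers, and choose a
uniform edge $(x_I,s_{I'})$ of this matching. Its expected length is
$\omega$. The index $I$ is uniform and independent of the conditioned
points, and the same is true of $I'$. Placing $u$ at $s_{I'}$ thus
realizes the old configuration, and placing it at $x_I$ realizes the new
one. The two norms differ by at most $|u|\,d(x_I,s_{I'})$.
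\end{proof}

We combine this move and its reverse into two steps. Fix $p,p'>0$ with
$p+p'=1$, and designate a \emph{positive pool} of request weights $p$
and a \emph{negative pool} of request weights $-p'$. Let $l\geq1$ be an
integer.

\paragraph{Server step.}
Suppose that the positive pool has at least $n$ members and the
negative pool at least $n-1$. Move a server weight $-l$ onto a member of
the positive pool. That member now has weight $p-l=-p'-(l-1)$. Regard
it as a member of the negative pool carrying an extra $-(l-1)$, and use
the reverse move to make the extra part a server weight. Thus $-l$
becomes $-(l-1)$, and one member passes from the positive pool to the
negative pool. The value changes by at most $(2l-1)\omega$.

\paragraph{Request step.}
Suppose that $p=p'=1/2$, the positive pool has at least $n-1$ members,
and the negative pool at least $n$. Regard a request weight $l$ outside
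the pools as a member of the positive pool carrying an extra $l-1/2$.
Make the extra part a server weight and then move it onto a member of
the negative pool, whose weight becomes $l-1$. Thus $l$ becomes $l-1$,
and one member passes from the negative pool to the positive pool.
Again the value changes by at most $(2l-1)\omega$.

\medskip
In either case, reducing a weight of absolute value $L$ to zero costs
at most $L^2\omega$. Neither step changes the number of request points.

\subsection{Unknown i.i.d.\ arrivals}

At step $t$, with free set $F$, Empirical-Fair-Bias~\cite{FMV} takes an
optimal coupling of $\widehat D_t$ with a uniform label in $F$. The
coupling is chosen as a function of $\widehat D_t$ and $F$ only. The
algorithm draws the label from it, conditioned on the location $x_t$.
The following statement contains Theorem~\ref{thm:unknown}.

\begin{proposition}\label{prop:exchangeable}
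If the requests extend to an exchangeable sequence of length $3n$, then
Empirical-Fair-Bias satisfies $\E[\ALG]\leq7\,\E[\OPT]$.
\end{proposition}

\begin{proof}
We first recall the symmetry argument of~\cite{FMV,Harada}. Put
$k=n-t+1$. We claim that the free set $F_k$ before step $t$ is uniform
and independent of $\mathcal G_t$, which consists of the multiset of the
first $t-1$ requests and the sequence $x_t,\ldots,x_n$. This is clear
for $t=1$. If it holds for $t$, then given $F_k$ and $\mathcal G_{t+1}$,
the request $x_t$ has law $\widehat D_t$. The removed label is then
uniform in $F_k$, which proves the claim for $t+1$. The same
conditioning shows that step $t$ has expected cost
$\E[W_1(\widehat D_t,\nu_{F_k})]$. By~\eqref{eq:hoeffding}, this is at
most $\gamma_t:=\E[W_1(\widehat D_t,\widehat\nu_k)]$.

Let $L_1,\ldots,L_t$ and $L'_1,\ldots,L'_k$ be nonnegative integers,
each list having sum $M>0$. Take the configuration with request weights
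$L_i$, server weights $-L'_j$, and two pools of size $n$ with
$p=p'=1/2$. It uses at most $3n$ request points. Average it over the
exchange of the two pools and over the permutations of the $L_i$ and of
the $L'_j$. By convexity, its value is at least $M\gamma_t$.

Now perform a request step followed by a server step, $M$ times. Each
pair of steps restores the pool sizes. At the end only the pools remain.
Matching each pool to the servers shows that the final value is at most
$n\omega$. Therefore
\[
    M\gamma_t\leq\Bigl(n+\sum_iL_i^2+\sum_j(L'_j)^2\Bigr)\omega.
\]

Put $h=\min\{t,k\}$ and $\tau=h/n$. Give every entry of the shorter list
the value $L$, and use zeros and ones in the other list. This is
possible if $(L+1)h\leq n+1$, and it yields
$\gamma_t/\omega\leq1+L+1/(L\tau)$. The choice $L=1$ is always allowed.
If $\tau\leq1/3$, the choice in~\eqref{eq:round} is also allowed: either
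$L=2$, or $L\geq3$ and $L+1\leq L(L-1)\leq1/\tau$. Hence
$\gamma_t\leq B(h/n)\omega$ for the nonincreasing function
\[
    B(\tau)=
    \begin{cases}
        1+\sqrt{1+4/\tau},&\tau\leq4/15,\\
        5,&4/15\leq\tau\leq1/3,\\
        2+1/\tau,&\tau\geq1/3.
    \end{cases}
\]
For $(t-1)/n<v<t/n$ we have $\min\{v,1-v\}\leq h/n$. Summing over $t$
and using~\eqref{eq:round}, we bound the ratio by
\[
    2\int_0^{1/2}B(\tau)\,d\tau
    \leq2\Bigl(\frac4{15}+4\sqrt{\frac4{15}}
    +\frac16\Bigl(\frac4{15}\Bigr)^{3/2}+\frac23+\ln\frac32\Bigr)<6.86.
    \qedhere
\]
\end{proof}

\subsection{Known i.i.d.\ arrivals}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:known}]
We bound $g_k=\E[W_1(\nu_{F_k},D)]$ in two ways. Put $\tau=k/n$.

First, take an optimal matching of $n$ independent requests and a
uniform set $I$ of $n-k$ request indices. The servers not matched to $I$
form a uniform $k$-subset $F$. Moving the other servers to their
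partners costs $(n-k)\omega$ in expectation, so
\[
    kg_k=\E\Bigl\lVert n\nu-\sum_{i\notin F}\delta_{s_i}-kD\Bigr\rVert
    \leq(n-k)\omega
    +\E\Bigl\lVert n\nu-\sum_{i\in I}\delta_{x_i}-kD\Bigr\rVert.
\]
By Jensen's inequality over the requests outside $I$, the last term is
at most $n\omega$. Thus $g_k\leq(2/\tau-1)\omega$.

Second, take $k$ server weights $-L$, a positive pool of size $n+kL$,
and a negative pool of size $n$. Choose $p=(n+kL)/(2n+kL)$, which makes
the total weight zero. Jensen's inequality over all request points and
\eqref{eq:hoeffding} show that the value is at least $kLg_k$. After
$kL$ server steps, only the pools remain. They have sizes $n$ and
$n+kL$, and total weights $pn$ and $-pn$. Averaging over subsamples of
size $n$ gives $\E[W_1(\widehat D_m,\nu)]\leq\omega$ for all $m\geq n$.
So the final value is at most $2pn\omega$, and
$kLg_k\leq(kL^2+2pn)\omega$. With $L$ as in~\eqref{eq:round},
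\[
    g_k\leq\Bigl(L+\frac1{L\tau}+\frac1{2+L\tau}\Bigr)\omega
    \leq\Bigl(\sqrt{1+\frac4\tau}+\frac1{2+\tau}\Bigr)\omega.
\]
Both bounds decrease in $\tau$. By~\eqref{eq:cost}
and~\eqref{eq:round}, the ratio is at most
\begin{multline*}
    \int_0^{4/9}\Bigl(\frac2{\sqrt\tau}+\frac{\sqrt\tau}4
    +\frac1{2+\tau}\Bigr)d\tau+\int_{4/9}^1\Bigl(\frac2\tau-1\Bigr)d\tau\\
    =\frac83+\frac4{81}+\ln\frac{11}9+2\ln\frac94-\frac59<3.99.\qedhere
\end{multline*}
\end{proof}

For the lower bound, we make some requests close to a few random
servers. Manshadi, Oveis Gharan, and Saberi~\cite{MOS12} used instances
of this kind for maximum cardinality online matching. We need the
following case of the formula of Bordenave, Lelarge, and
Salez~\cite{BLS13} for maximum matchings in sparse bipartite graphs.

Let $\Lambda$ be the generating function of a law on the positive
integers with bounded support. Each of $n$ left vertices independently
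draws a degree from this law, and then a uniform set of that many
neighbors among $n$ right vertices. The expected number of left vertices
missed by a maximum matching is at most
\begin{equation}\label{eq:bls}
    n\max_{0\leq u\leq1}G(u)+o(n),\qquad
    G(u)=\Lambda(u)-u-(1-u)\ln(1-u).
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:known}]
Form a graph with a vertex for each server and a vertex for each set of
five servers, joining every set to its members. In the shortest path
metric, distinct servers are at distance two. A set is at distance one
from its members and three from all other servers. A request is a
uniform server with probability $1/2$ and a uniform set otherwise.

When $j$ servers are in use, the expected distance from the next
request to the nearest free server is
$j/n+1/2+\binom j5/\binom n5$, whichever servers they are. So every
algorithm has $\E[\ALG]\geq(7/6-o(1))n$.

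Offline, join each request to its nearest servers, take a maximum
matching in this graph, and complete it arbitrarily. Each missed request
pays at most two more than its distance to a nearest server.
By~\eqref{eq:bls} with $\Lambda(u)=(u+u^5)/2$,
\[
    \E[\OPT]\leq\bigl(\tfrac12+2\max G+o(1)\bigr)n.
\]
Here $G'(u)=\frac12+\frac52u^4+\ln(1-u)$ and
$G''(u)=(10u^3(1-u)-1)/(1-u)$. The second derivative is negative outside
$[0.67,0.82]$ and below $0.31$ inside. As $G'(0.67)<-0.1$, the function
$G$ decreases on $[0.67,1]$. On $[0,0.67]$ it is concave and lies below
its tangent at $0.45$. Since $G(0.45)<0.11304$ and $0<G'(0.45)<0.0047$,
we get $\max G<0.1141$. The ratio is thus at least
$(7/6)/0.7282-o(1)$, which exceeds $8/5$ for large $n$.
\end{proof}

\section{From i.i.d.\ arrivals to random order}\label{sec:population}

\begin{proof}[Proof of Theorem~\ref{thm:population}]
Write $r=N-n$.

\emph{The upper bound.}
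If $r\geq2n$, apply Proposition~\ref{prop:exchangeable}. Otherwise put
$k=\lfloor r/2\rfloor<n$. We serve the first $n-k$ requests by a
limiting form of Raghvendra's algorithm, and analyze this phase as
in~\cite{Rag16}.

Maintain an auxiliary matching $M$, of cost $w(M)$, between the past
requests and the used servers. For the request $x_t$, find an augmenting
path to a free server that minimizes the total length $\phi_t$ of its
edges outside $M$. Assign that server to $x_t$ and augment $M$. If the
edges of the path inside $M$ have length $\psi_t$, then the match costs
at most $\phi_t+\psi_t$ and $w(M)$ changes by $\phi_t-\psi_t$. The cost
$\ALG_1$ of this phase therefore satisfies
$\ALG_1+w(M)\leq2\sum_t\phi_t$.

Condition on the first $t-1$ requests and the multiset of the other
$n-t+1$. The symmetric difference of $M$ with an optimal perfect
matching contains disjoint augmenting paths, one from each remaining
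request. Their edges outside $M$ have total length at most $\OPT$. Since
$x_t$ is uniform among the remaining requests,
$\E[\phi_t]\leq\E[\OPT]/(n-t+1)$. Thus
\[
    \E[\ALG_1+w(M)]\leq2\sum_{j=k+1}^n\frac1j\,\E[\OPT]
    \leq2\ln\frac{2n+1}{2k+1}\,\E[\OPT].
\]

Next compute a cheapest matching of the first $n-k$ requests into all
the servers, and let $F^*$ be the $k$ servers it leaves free. It costs
at most $\OPT$. By the triangle inequality for the transport norm,
$F^*$ can be matched to the actual free set at cost at most
$w(M)+\OPT$, and to the last $k$ requests at cost at most $2\OPT$. Run
Empirical-Fair-Bias afresh with server set $F^*$, replacing each server
it chooses by its partner in the actual free set.

Given the first phase, the last $k$ requests are sampled without
replacement from $k+r\geq3k$ points. By
Proposition~\ref{prop:exchangeable}, they cost at most
$\E[w(M)]+15\,\E[\OPT]$ in expectation. Finally,
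$(2n+1)/(2k+1)\leq4N/(r+1)$ and $15+2\ln4<18$.

\emph{The lower bound.}
Suppose first that $r\geq1$. Put one server at each leaf of a star with
$n$ unit edges. The population consists of the leaves and $r$ copies of
the center. Then $\OPT$ is the number of requests at the center, and
$\E[\OPT]=nr/N$. Every algorithm pays one for each such request.

If $Z$ of the first $t-1$ requests were at the center, then at least $Z$
leaves have lost their servers without being requested. Each of them is
requested next with probability $1/(N-t+1)$, at cost two. Since
$\E[Z]=(t-1)r/N$,
\[
    \rho(n,N)\geq1+\frac2n\sum_{t=1}^n\frac{t-1}{N-t+1}
    =\frac{2N}{n}\sum_{j=r+1}^N\frac1j-1
    \geq2\ln\frac{N+1}{r+1}-1.
\]
It remains to treat $r=0$. Given their multiset, requests from a
population of size $n+1$ arrive in random order. Hence
$\rho(n,n)\geq\rho(n,n+1)\geq2\ln n-3$.
\end{proof}

\section*{AI methodologies}
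The proofs and the text of this paper were produced by an AI model. They
have not been checked by a proof assistant.

\end{document}
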